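\documentclass{amsart}
\usepackage{amssymb, enumerate, mathtools}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title[Totally geodesic hypersurfaces: a short proof]{A short proof of the classification of totally geodesic hypersurfaces of homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nikolayevsky proved that a simply connected Riemannian homogeneous space containing a totally geodesic hypersurface is a Riemannian product with a space form, a warped product with a Euclidean space, or a twisted product with a line, with explicit warping and twisting functions. We give a short proof. The factor of constant curvature appears because the wedge product of the normals to two totally geodesic hypersurfaces is an eigenvector of the curvature operator. The twisting function is read off from a finite-dimensional Lie algebra of bounded vector fields on the line.
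\end{abstract}

\maketitle

\section{Introduction}

Cartan's description of the totally geodesic submanifolds of a symmetric space by Lie triple systems \cite{C} has no equally simple counterpart for a general homogeneous space. In codimension one, however, such submanifolds are rare enough to be classified. Chen and Nagano \cite{CN} showed that among irreducible symmetric spaces they occur only in constant curvature. Tojo \cite{To1,To2} and Tsukada \cite{Ts1} obtained corresponding results for normal homogeneous and naturally reductive spaces. The general case was settled by Nikolayevsky \cite[Theorem~1]{N}, whose theorem we reprove here.

\begin{theorem}\label{t:main}
Let $F$ be a complete connected totally geodesic hypersurface of a connected, simply connected Riemannian homogeneous space $M$. Then, for some homogeneous space $M_2$, the pair $(M,F)$ has one of the following forms.
\begin{enumerate}[{\rm (a)}]
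\item $M$ is a Riemannian product $M_1(c)\times M_2$, where $M_1(c)$ has constant curvature $c$, and $F=F_1\times M_2$ for a totally geodesic hypersurface $F_1$ of $M_1(c)$.

\item $M$ is a warped product $\R^m\prescript{}{f}{\times}M_2$ with $m>0$, and $F=\R^{m-1}\times M_2$ for a hyperplane $\R^{m-1}\subset\R^m$. Here $M_2=G_2/H$ and $f(gH)=\chi(g)$ for a nontrivial homomorphism $\chi:G_2\to(\R^+,\cdot)$ which is trivial on $H$.

\item $M$ is a twisted product $\R\prescript{}{f}{\times}M_2$, and $F$ is one of the totally geodesic hypersurfaces $\{t\}\times M_2$. The lines $\R\times\{u\}$ are congruent helices of order two, with curvature $k$ and torsion $\kappa\neq0$. Near any point, for a suitable coordinate $t$ on $\R$,
\[
f(t,u)=\bigl(\sinh\alpha(u)\cos(\kappa t+\beta(u))+\cosh\alpha(u)\bigr)^{-2},
\]
where the local functions $\alpha,\beta$ on $M_2$ satisfy $\|\nabla\alpha\|^2=\sinh^2\!\alpha\,\|\nabla\beta\|^2=k^2$.
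\end{enumerate}
\end{theorem}

We write $M_1\prescript{}{f}{\times}M_2$ for $M_1\times M_2$ with the metric $f\,ds_1^2+ds_2^2$, where $f>0$. Such a product is called \emph{twisted}, and \emph{warped} if $f$ is a function on $M_2$. A \emph{helix of order two} is a curve whose first two Frenet curvatures (the curvature and the torsion) are nonzero constants and whose third one is zero.

The proof also gives, with little extra work, the description of case (c) in \cite[Theorem~2]{N}. For $k,\kappa>0$, give $\widetilde{\mathrm{SL}(2)}$ the left-invariant metric with an orthonormal basis satisfying
\begin{equation}\label{eq:sl2}
[E_1,E_2]=\kappa E_3,\qquad [E_1,E_3]=kE_1-\kappa E_2,\qquad [E_2,E_3]=-kE_2 .
\end{equation}
This is the metric of \cite[Example~1]{N}, with $2a=\kappa$ and $2b=k$.

\begin{theorem}\label{t:subm}
In Theorem~\ref{t:main}, write $M=G/H$, where $G$ is a connected Lie group acting isometrically and $H$ fixes a point of $F$. If neither {\rm (a)} nor {\rm (b)} holds, then $G/N\simeq\widetilde{\mathrm{SL}(2)}$ for a normal subgroup $N\supset H$. The projection $M\to G/N$ is a Riemannian submersion for the metric \eqref{eq:sl2}, and $F$ is the preimage of the connected subgroup tangent to $E_2$ and $E_3$.
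\end{theorem}

The only earlier proof of Theorem~\ref{t:main} that we know is the one in \cite{N}, and we keep its outline. From it we take the distribution $D$ spanned by the normals to the translates of $F$, the statement of Lemma~\ref{l:D} and the idea for its first part, the use of the splitting theorem of Blumenthal and Hebda \cite{BH}, and the homothety argument for (b). Zeghib \cite{Z} had earlier used a distribution of this kind, for lightlike hypersurfaces of Lorentz manifolds, to obtain warped products with fibres of constant curvature.

We replace the two long steps of \cite{N}. The first shows that the curvature operator is scalar on $\Lambda^2D$, by following the eigenspaces of the Jacobi operators as the normal varies. We start from the same fact, that $\xi\wedge TM$ is invariant under the curvature operator for each normal $\xi$ (see \cite{Ts2,N}), but apply it to two normals at once. The step then takes a few lines.

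The second is the case $\dim D=1$. In \cite{N} it requires the Lie--Tits--Hofmann theorem on subalgebras of codimension one, the computation of a Frenet frame in a reductive decomposition, and the integration of a nonlinear differential equation. We need none of these. The functions $f(\cdot,u)^{-1/2}$ turn out to be bounded and to span a finite-dimensional Lie algebra of vector fields on $\R$, and this forces them to be trigonometric polynomials with a single frequency. (The last implication is an easy case of Lie's classification of such algebras; we prove it by the familiar device of adding frequencies.) The formula for $f$ obtained in this way is global, and $\alpha,\beta$ are polar coordinates pulled back by a Riemannian submersion of $M_2$ to a hyperbolic plane.

\section{Proofs}

Beyond textbook material, we use one result.

\smallskip
\noindent\textbf{Splitting theorem} \cite[Theorem~A]{BH}. \emph{If a complete simply connected Riemannian manifold has a totally geodesic foliation with integrable orthogonal distribution, then it is diffeomorphic to a product in such a way that the two foliations are the product foliations.}
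\smallskip

We will apply the following remark twice.
\begin{itemize}
\item[$(*)$] \emph{Let $v$ be an analytic map from a connected manifold $S$ to a finite-dimensional vector space, and let $A$ be a linear operator with $Av(s)\in\R v(s)$ for all $s$. Then $A$ is scalar on $\Span v(S)$.}
\end{itemize}
Indeed, unless $v\equiv0$, the finitely many closed sets $\{s:(A-\lambda)v(s)=0\}$, with $\lambda$ an eigenvalue of $A$, cover $S$. One of them has an interior point, and so equals $S$ by analyticity.

Let $G$ be a connected Lie group acting transitively and isometrically on $M$, and let $H$ be the stabiliser of a point $o\in F$. The manifold $M$ is complete and analytic, and $H$ is connected because $M$ is simply connected. Let $F_0\subset F$ be the image of a small ball of $T_oF$ under $\exp_o$, and let $\xi$ be a unit normal field of $F_0$. The set $S=\{g\in G: go\in F_0\}$ is an $H$-bundle over $F_0$, hence a connected analytic manifold. The \emph{Gauss map}
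\[
\Phi:S\to T_oM,\qquad \Phi(g)=dg^{-1}\xi(go),
\]
is analytic, and $\Phi(g)$ is normal at $o$ to the totally geodesic hypersurface $g^{-1}F_0$. The subspace $D_o=\Span\Phi(S)$ is $H$-invariant, so it extends to a $G$-invariant distribution $D$, of rank $m\ge1$. Since $\xi(go)=dg\,\Phi(g)\in D$, the distribution $D^\perp$ is tangent to $F_0$, and hence to every translate of $F_0$.

Let $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. The curvature operator $\cR$ is the symmetric operator on $\Lambda^2TM$ given by $\la\cR(X\wedge Y),Z\wedge V\ra=\la R(X,Y)V,Z\ra$.

\begin{lemma}\label{l:D}
\leavevmode
\begin{enumerate}[{\rm 1.}]
\item For each local section $X$ of $D^\perp$ there is a function $a_X$ such that $\la\nabla_YX,Z\ra=a_X\la Y,Z\ra$ for all $Y\in TM$ and $Z\in D$.
\item There is a constant $\lambda$ such that $\cR(Z\wedge Z')=\lambda\,Z\wedge Z'$ for all $Z,Z'\in D$.
\end{enumerate}
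\end{lemma}

\begin{proof}
By invariance it suffices to work at $o$. Let $\eta,\zeta\in\Phi(S)$.

1. The field $X$ is tangent to a totally geodesic hypersurface with tangent space $\eta^\perp$ at $o$, so the operator $Y\mapsto\nabla_YX$ preserves $\eta^\perp$. Thus $\eta$ is an eigenvector of its adjoint. By $(*)$ the adjoint is scalar on $D_o$, which is the claim.

2. The unit normal of a totally geodesic hypersurface is parallel along it, so $R(X,Y)\eta=0$ for $X,Y\perp\eta$. Hence $\cR(\eta\wedge\zeta)$ is orthogonal to $\Lambda^2(\eta^\perp)$, that is, it lies in $\eta\wedge T_oM$. For the same reason it lies in $\zeta\wedge T_oM$. It is therefore a multiple of $\eta\wedge\zeta$. Now apply $(*)$ to the map $(g,h)\mapsto\Phi(g)\wedge\Phi(h)$ on $S\times S$, whose image spans $\Lambda^2D_o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Taking $Y\in D^\perp$ in Lemma~\ref{l:D}(1) shows that $D^\perp$ is integrable with totally geodesic leaves. For sections $Z,Z'$ of $D$, the same formula shows that $\la\nabla_ZZ',X\ra=-a_X\la Z,Z'\ra$ is symmetric in $Z,Z'$, so $D$ is integrable too. By the splitting theorem $M=M_1\times M_2$, with $D$ tangent to the first factor and $D^\perp$ to the second. Write $o=(x_0,u_0)$.

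Let $Z,Z'$ be vector fields on $M_1$ and $X,X'$ vector fields on $M_2$, all lifted to $M$. Since $\nabla_X$ preserves $D^\perp$, it preserves $D$, and so $\nabla_ZX=\nabla_XZ=a_XZ$. Hence $Z\la X,X'\ra=0$ and $X\la Z,Z'\ra=2a_X\la Z,Z'\ra$. Integrating, we get
\begin{equation}\label{eq:metric}
ds^2=e^{2\phi(x,u)}ds_1^2+ds_2^2,\qquad \phi(\cdot,u_0)=0,\qquad \nabla_ZX=(X\phi)Z,
\end{equation}
where $ds_i^2$ is a metric on $M_i$. Both factors are complete and simply connected. The group $G$ preserves the two foliations, so it acts by $g(x,u)=(gx,gu)$. Its action on $M_2$ is transitive and isometric, so $M_2$ is homogeneous. We put $f=e^{2\phi}$.

\medskip
\noindent\underline{Case 1: $m>1$.} Lemma~\ref{l:D}(2) and \eqref{eq:metric} give
\[
0=R(Z,Z')X=(ZX\phi)Z'-(Z'X\phi)Z .
\]
Choosing $Z'$ independent of $Z$, we get $XZ\phi=0$. So $Z\phi$ is constant along $M_2$, and it vanishes at $u_0$. Thus $f$ is a function on $M_2$. By the Gauss equation, $M_1=M_1\times\{u_0\}$ has constant curvature $c=\lambda+\|\nabla\phi(u_0)\|^2$.

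The rest of this case uses only that $f$ is a function on $M_2$ and that $M_1$ is a simply connected space form, so it also applies when $M_1=\R$.

Let $\sigma$ be the reflection of $M_1$ in the totally geodesic hypersurface $F_1$ through $x_0$ orthogonal to $\xi(o)\in D_o$. Then $\sigma\times\mathrm{id}$ is an isometry of $M$, so its fixed set $F_1\times M_2$ is totally geodesic. This hypersurface and $F$ are complete, connected and tangent at $o$, so both equal $\exp_o(T_oF)$. If $f$ is constant, we have (a).

Suppose that $f$ is not constant. As $g\in G$ is an isometry, $f(gu)\,g^*ds_1^2=f(u)\,ds_1^2$. Hence $\chi(g)=f(gu)/f(u)$ does not depend on $u$, the map $\chi:G\to\R^+$ is a homomorphism, and $g^*ds_1^2=\chi(g)^{-1}ds_1^2$. The stabiliser $G_2\subset G$ of $x_0$ is transitive on $\{x_0\}\times M_2$, so $M_2=G_2/H$ and $f(gH)=f(gu_0)=\chi(g)$. In particular $\chi$ is trivial on $H$ but not on $G_2$. So $M_1$ has a homothety which is not an isometry. Therefore $c=0$ and $M_1=\R^m$, and we have (b).

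\medskip
\noindent\underline{Case 2: $m=1$.} Now $M_1=\R$ and $ds_1^2=dt^2$, with $t=0$ at $o$. As $T_oF=D_o^\perp$, we have $F=\{0\}\times M_2$. The unit field $\tau=e^{-\phi}\partial_t$ is $G$-invariant, because $G$ is connected. By \eqref{eq:metric},
\begin{equation}\label{eq:k}
\nabla_\tau\tau=-\grad\phi,
\end{equation}
where $\grad$ is the gradient along $M_2$. This field is invariant as well, so it has constant length $k$.

We identify a vector field $w(t)\partial_t$ on $\R$ with the function $w$, so that $[w_1,w_2]=w_1w_2'-w_1'w_2$. The restriction of $\tau$ to $\R\times\{u\}$ is the vector field $\tau_u=e^{-\phi(\cdot,u)}$ on $\R$. We have $\tau_{u_0}=1$, and the invariance of $\tau$ reads $g_*\tau_u=\tau_{gu}$. Let $W=\Span\{\tau_u:u\in M_2\}$, and let $\bar\g$ be the finite-dimensional Lie algebra of vector fields on $\R$ induced by the action of $G$.

\begin{lemma}\label{l:W}
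$W$ is an ideal of $\bar\g$. Either $W=\Span(1)$, or $W=\Span(1,\cos\kappa t,\sin\kappa t)$ for some $\kappa>0$.
\end{lemma}

\begin{proof}
Given $u$, choose a one-parameter subgroup of $G$ whose velocity at $(0,u)$ is $\tau$. It fixes $u\in M_2$, so its action on $\R$ preserves $\tau_u$. Its generator $w\in\bar\g$ therefore commutes with $\tau_u$, that is, $w/\tau_u$ is constant. As $w(0)=\tau_u(0)$, we get $\tau_u=w\in\bar\g$. So $W$ is a $G$-invariant subspace of $\bar\g$, hence an ideal.

By \eqref{eq:k}, $|\phi(t,u)|\le k\operatorname{dist}(u,u_0)$ for all $t$, so every element of $W$ is a bounded function. Moreover $W$ is closed under $d/dt=[1,\cdot\,]$. Thus $W\otimes\mathbb{C}$ is spanned by generalised eigenvectors of $d/dt$, which have the form $P(t)e^{\mu t}$ with $P$ a polynomial. Boundedness forces $P$ to be constant and $\mu$ to be imaginary. So $W\otimes\mathbb{C}=\Span\{e^{i\omega t}:\omega\in\Omega\}$ for a finite set $\Omega=-\Omega\subset\R$ containing $0$. Let $\kappa=\max\Omega$. No $\omega\in\Omega$ satisfies $0<\omega<\kappa$, since
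\[
[e^{i\omega t},e^{i\kappa t}]=i(\kappa-\omega)e^{i(\kappa+\omega)t}.
\]
Hence $\Omega=\{0,\pm\kappa\}$.
\end{proof}

If $W=\Span(1)$, then $f$ is a function on $M_2$, and the argument of Case~1 gives (a) or (b). Otherwise $\phi\not\equiv0$, so $k>0$, and
\begin{equation}\label{eq:f}
f(t,u)^{-1/2}=\tau_u(t)=p_0(u)+p_1(u)\cos\kappa t+p_2(u)\sin\kappa t
\end{equation}
for smooth functions $p_i$ on $M_2$. Here $p_0>0$, as it is the mean value of $\tau_u$. The brackets in $W$ are
\[
[1,\cos\kappa t]=-\kappa\sin\kappa t,\qquad [1,\sin\kappa t]=\kappa\cos\kappa t,\qquad [\cos\kappa t,\sin\kappa t]=\kappa ,
\]
so $W\simeq\mathfrak{sl}(2)$, with Killing form $-2\kappa^2(p_0^2-p_1^2-p_2^2)$. The group $G$ preserves this form and permutes the $\tau_u$ transitively, and $\tau_{u_0}=1$. Therefore $p(u)=\tau_u$ defines an equivariant map from $M_2$ to the hyperbolic plane
\[
\Hy^2=\{p_0^2-p_1^2-p_2^2=1,\ p_0>0\}\subset W,
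\]
on which $G$ acts by isometries.

It remains to compute at $u_0$. There $p=(1,0,0)$ and $dp_0=0$, so by \eqref{eq:k} and \eqref{eq:f}
\[
\nabla_\tau\tau=\cos\kappa t\,\grad p_1+\sin\kappa t\,\grad p_2\qquad\text{along }\R\times\{u_0\}.
\]
This vector has length $k$ for all $t$. Hence $\grad p_1=ke_1$ and $\grad p_2=ke_2$ for orthonormal vectors $e_1,e_2\in T_{u_0}M_2$. We draw two conclusions.

First, put $\nu_1=\cos\kappa t\,e_1+\sin\kappa t\,e_2$ and $\nu_2=-\sin\kappa t\,e_1+\cos\kappa t\,e_2$. By \eqref{eq:metric}, $\nabla_\tau e_i=(e_i\phi)\tau=-k\la\nu_1,e_i\ra\tau$, and so
\[
\nabla_\tau\tau=k\nu_1,\qquad \nabla_\tau\nu_1=-k\tau+\kappa\nu_2,\qquad \nabla_\tau\nu_2=-\kappa\nu_1 .
\]
Thus $\R\times\{u_0\}$ is a helix of order two with curvature $k$ and torsion $\kappa$. The other lines $\R\times\{u\}$ are its images under $G$.

Second, $p:M_2\to(\Hy^2,k^{-2}ds^2_{\Hy^2})$ is a Riemannian submersion at $u_0$, and hence everywhere by equivariance. Introduce polar coordinates by
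\[
(p_0,p_1,p_2)=(\cosh\alpha,\ \sinh\alpha\cos\beta,\ -\sinh\alpha\sin\beta).
\]
Then \eqref{eq:f} is the formula in (c). Since $ds^2_{\Hy^2}=d\alpha^2+\sinh^2\!\alpha\,d\beta^2$, the pullbacks of $\alpha,\beta$ to $M_2$ satisfy $\|\nabla\alpha\|^2=\sinh^2\!\alpha\,\|\nabla\beta\|^2=k^2$. They are defined near every $u$ with $\tau_u\ne\tau_{u_0}$. Changing $u_0$ only reparametrises $\R$ and does not affect the vector fields $\tau_u$, which are not all equal. So we can arrange $\tau_u\neq\tau_{u_0}$ for any prescribed $u$. This proves (c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:subm}]
We are in Case~2, with $\dim W=3$. If $w\in\bar\g$, then $w'=[1,w]\in W$, so $w\in bt+W$ for some $b\in\R$, and $[w,\cos\kappa t]\in W$ forces $b=0$. Thus $\bar\g=W$.

Let $N$ be the kernel of the action of $G$ on $\R$. The group $G/N$ has Lie algebra $\mathfrak{sl}(2)$ and is transitive on $\Hy^2$. The stabiliser of $1\in\Hy^2$ is the group of all translations of $\R$. So $G/N$ acts simply transitively on $\R\times\Hy^2$, and $G/N\simeq\widetilde{\mathrm{SL}(2)}$. Identify $G/N$ with $\R\times\Hy^2$ using the base point $(0,1)$.

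The map $\pi(t,u)=(t,\tau_u)$ is equivariant and sends $o$ to $(0,1)$. Hence $H\subset N$, and $\pi$ is the projection $G/H\to G/N$. By the preceding proof, $\pi$ is a Riemannian submersion for the invariant metric given at $(t,w)$ by $w(t)^{-2}dt^2+k^{-2}ds^2_{\Hy^2}$. The flow of $w\in W$ moves the base point with velocity $(w(0),w')$, so the fields
\[
E_1=1,\qquad E_2=\tfrac{k}{\kappa}(1-\cos\kappa t),\qquad E_3=\tfrac{k}{\kappa}\sin\kappa t
\]
are orthonormal there. They satisfy \eqref{eq:sl2}. (The usual sign between the bracket of generators of an action and the bracket of the group is absorbed by $E_i\mapsto-E_i$.) Finally $F=\pi^{-1}(\{0\}\times\Hy^2)$, and $\{0\}\times\Hy^2$ is the stabiliser of $0\in\R$ in $G/N$, a connected subgroup tangent to $E_2$ and $E_3$.
\end{proof}

\end{document}
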